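\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofclaim}[1][the claim]{\par\noindent\emph{Proof of #1.} }{\hfill$\dashv$\par\medskip}

\newcommand{\PD}{\mathbf{PD}}
\newcommand{\PDv}{\mathbf{PD}^{\vee}}
\newcommand{\BK}{\mathbf{B}_K}
\newcommand{\dep}{{=}}
\newcommand{\rw}{\rightsquigarrow}

\title{Laws and Rules of Propositional Logics of Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the entailments of propositional dependence logic that survive uniform substitution, which we call its \emph{laws}. We prove that the laws are decidable, that no finite set of sound schematic rules derives them all, and that the set of admissible schematic rules is $\Pi^0_1$-complete. The second result rests on a lower bound for proofs of the pigeonhole principle without contraction. The same bound shows, with no complexity-theoretic assumption, that the multiplicative logic of Blass games is not finitely axiomatizable and that the linear inferences of classical logic have no finite basis.
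\end{abstract}

\section{Introduction}\label{sec:intro}

Dependence logic \cite{Vaa}, following Hodges \cite{Hodges}, evaluates formulas on sets of assignments. The connectives then obey fewer laws than they do classically. Disjunction, for example, is no longer idempotent. Yang and V\"a\"an\"anen \cite{YV} gave complete deduction systems for the propositional logics of dependence, and pointed out that such systems cannot be closed under uniform substitution. Their completeness proofs take a formula apart down to its atoms, so a principle that holds of arbitrary formulas may need a separate derivation for each instance. In this paper we ask which principles hold of arbitrary formulas, and whether finitely many of them generate the rest.

Let us first recall the logics. A \emph{team} is a set of valuations of the propositional variables $p_0,p_1,\dots$.

\begin{definition}
Truth of a formula on a team $X$ is defined as follows:
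\begin{itemize}
\item $X\models p$ iff $s(p)=1$ for all $s\in X$, and $X\models\neg p$ iff $s(p)=0$ for all $s\in X$;
\item $X\models\bot$ iff $X=\emptyset$, and $X\models\top$ always;
\item $X\models\dep(\vec p,q)$ iff any two members of $X$ that agree on $\vec p$ agree on $q$;
\item $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$;
\item $X\models\phi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$;
\item $X\models\phi\vee\psi$ iff $X\models\phi$ or $X\models\psi$.
\end{itemize}
The formulas without $\vee$ form \emph{propositional dependence logic} $\PD$, and those without dependence atoms form $\PDv$. The constant $\top$ may be read as $p\otimes\neg p$. We write $\phi\models\psi$ if every team satisfying $\phi$ satisfies $\psi$.
\end{definition}

We use the following results of \cite{YV}. The truth of a formula depends only on the variables in it, so $\models$ is decidable. The teams satisfying a formula form a nonempty downward closed family. Conversely, every nonempty downward closed family of teams on a finite set of variables is defined by a formula of $\PDv$, and also, by an argument of Huuskonen, by a formula of $\PD$. As in \cite{YV}, we also write $\otimes$ for the disjunction of classical logic.

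\begin{definition}
A \emph{scheme} is built like a formula, with \emph{letters} $x,y,z,\dots$ as additional atoms. It is \emph{pure} if its only atoms are letters, $\bot$ and $\top$. An \emph{instance} is obtained by uniformly replacing the letters by formulas. A \emph{sequent} $u\vdash v$ is a pair of schemes. It is a \emph{law} if $\phi\models\psi$ for each of its instances $\phi\vdash\psi$.
\end{definition}

By expressive completeness, it does not matter from which of the two logics the substituted formulas are taken. The sequent $x\wedge(y\otimes z)\vdash(x\wedge y)\otimes(x\wedge z)$ is a law. The sequent $x\otimes x\vdash x$ is not, as one sees by putting $\dep(p)$ for $x$. The following laws will be our main concern.

\begin{example}
Let $I=\{0,\dots,n\}$ be a set of \emph{pigeons} and $J=\{1,\dots,n\}$ a set of \emph{holes}. Take a letter $x^j_{ik}$ for each $j\in J$ and each ordered pair of distinct $i,k\in I$. Put
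\[
S_i=\bigotimes_{j\in J}\,\bigwedge_{k\neq i}x^j_{ik},\qquad
P_n=(\cdots(S_0\wedge S_1)\wedge\cdots)\wedge S_n,\qquad
C_n=\bigotimes_{j\in J}\,\bigotimes_{i<k}\,(x^j_{ik}\wedge x^j_{ki}).
\]
We call $P_n\vdash C_n$ the $n$th \emph{pigeonhole law}. That it is a law is checked in Section~\ref{sec:laws}.
\end{example}

\begin{definition}
A \emph{rule} consists of finitely many sequents, its premises, and one more sequent, its conclusion. It is \emph{admissible} if every instance with valid premises has a valid conclusion.

An \emph{interpretation} consists of a nonempty set $T$ and, for each letter, a nonempty downward closed family of subsets of $T$. Pure schemes are evaluated on subsets of $T$ by the clauses above, and $u\vdash v$ is \emph{true} if every subset satisfying $u$ satisfies $v$. A rule made of pure sequents is \emph{sound} if every interpretation that makes its premises true makes its conclusion true.
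\end{definition}

Thus the sound rules are those that can be justified by downward closure and the empty team property alone. They are admissible. They include all pure laws (Proposition~\ref{generic}), the cut rule, and the rules of \cite{YV} that are stated for arbitrary formulas, where an extra letter stands for the undischarged assumptions. In a \emph{derivation}, rules are applied with arbitrary pure schemes in place of their letters.

For inquisitive logic, which has an implication in place of $\otimes$, the corresponding questions have been answered. Its substitution-invariant part is Medvedev's logic \cite{CR}. That logic is not finitely axiomatizable \cite{MSS}, and it was recently shown to be undecidable by Almeida and Knudstorp \cite{AK} and by Pawlowski \cite{Paw}. These arguments use nested implications, which $\PD$ and $\PDv$ lack, and \cite{AK} proposes propositional dependence logic as a next case. It is also known that if only flat formulas are substituted, then the admissible rules of these logics are derivable \cite{IY}. Our results for unrestricted substitution are the following.

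\begin{theorem}\label{main}
No finite set of sound rules derives all the pigeonhole laws. In particular, neither the pure laws of $\PD$ nor those of $\PDv$ can be axiomatized by finitely many sound rules.
\end{theorem}

\begin{theorem}\label{decide}
For each of $\PD$ and $\PDv$, the set of laws is decidable and the set of admissible rules is $\Pi^0_1$-complete.
\end{theorem}

The proof of Theorem~\ref{main} also settles two finite axiomatizability problems from outside team semantics. The terms and the history are given in Section~\ref{sec:laws}.

\begin{theorem}\label{blass}
\begin{description}
\item[(i)] The set of instances of binary tautologies, that is, the multiplicative logic of Blass games, cannot be axiomatized by modus ponens and finitely many axiom schemes.
\item[(ii)] No finite set of linear inferences generates all linear inferences by rewriting.
\end{description}
\end{theorem}

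\section{Laws and binary tautologies}\label{sec:laws}

In this section, we show that the laws are decidable, and we relate them to a class of classical tautologies.

Given $u\vdash v$, take a new propositional variable $r_o$ for each occurrence $o$ of a letter in $u$. For a scheme $w$, let $w^*$ be the instance in which each letter $y$ is replaced by $\bigvee\{r_o\mid o\text{ is an occurrence of }y\text{ in }u\}$. The empty disjunction is $\bot$.

\begin{proposition}\label{generic}
The sequent $u\vdash v$ is a law iff $u^*\models v^*$. Hence the laws are decidable. Moreover, a pure law is true in every interpretation.
\end{proposition}
\begin{proof}
One direction is trivial. Suppose that $u^*\models v^*$ and that $X$ satisfies some instance of $u$. Unwinding the truth definition attaches to each subscheme occurrence of $u$ a subteam satisfying its instance, where unused disjuncts of $\vee$ receive $\emptyset$. Let $Y_o$ be the subteam attached to the letter occurrence $o$. For $s\in X$, let $\pi(s)$ agree with $s$ except that $r_o$ is true iff $s\in Y_o$. The images of the attached subteams witness $\pi[X]\models u^*$, so $\pi[X]\models v^*$.

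By induction on $w$, if $Z\subseteq X$ and $\pi[Z]\models w^*$, then $Z$ satisfies the instance of $w$, for every subscheme $w$ of $v$. For a letter, $Z$ is empty or is contained in some $Y_o$ belonging to that letter. The other atoms are not affected by $\pi$. For $\otimes$, take the preimages in $Z$ of the two parts. The cases of $\wedge$ and $\vee$ are immediate. Thus $X$ satisfies the instance of $v$. For pure schemes, the same argument applies to a set $X$ in any interpretation.
\end{proof}

A \emph{resolution} of a scheme is obtained by repeatedly replacing a subscheme $w\vee w'$ by $w$ or by $w'$ until no $\vee$ is left. The next lemma follows by a direct induction.

\begin{lemma}\label{witness}
In an interpretation on $T$, a set satisfies a pure scheme iff it satisfies one of its resolutions. A set $X$ satisfies a pure $\vee$-free scheme $u$ iff we can replace each letter occurrence in $u$ by a member of the family of that letter, so that $X$ is contained in the value of $u$ when $\wedge,\otimes,\bot,\top$ are read as $\cap,\cup,\emptyset,T$.
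\end{lemma}

Suppose that $u$ and $v$ are pure and $\vee$-free, that no letter occurs twice in $u$, and that $u\to v$ is a classical tautology. By the lemma, $u\vdash v$ is a law. This covers $P_n\vdash C_n$: a valuation satisfying $P_n$ selects a hole for each pigeon, and two pigeons with the same hole satisfy a disjunct of $C_n$.

If no letter occurs twice in $v$ either, the tautology $u\to v$ is called a \emph{linear inference}. Linear inferences serve as rewriting rules in deep inference, where finding a basis for them is a well-known problem \cite{Str,DS,DR}. Pigeonhole formulas with separated occurrences were used in this context by Stra\ss burger \cite{Str}.

More generally, a tautology is \emph{binary} if each letter has at most one positive and at most one negative occurrence in it. Blass \cite{Blass} proved that the multiplicative formulas valid in his game semantics for linear logic are exactly the substitution instances of binary tautologies. The same class is the $(\neg,\wedge,\otimes)$-fragment of computability logic. Japaridze \cite{Jap} introduced cirquent calculus to axiomatize it, as calculi of the traditional kind appeared unable to do so. The closest earlier result known to us is that of Das and Stra\ss burger \cite{DS}: unless $\mathrm{NP}=\mathrm{coNP}$, no polynomial-time decidable set of linear inferences generates all of them. Theorem~\ref{blass} concerns finite sets, but it is unconditional, and part (i) allows negation and modus ponens.

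We will derive Theorems~\ref{main} and~\ref{blass} from one lower bound. Since auxiliary connectives will be needed, we state it for a rich language.

\begin{definition}
A \emph{connective} is a Boolean function, possibly a constant, with a sign for each argument. It must be monotone in the positive arguments and antitone in the negative ones. \emph{Boolean formulas} are built from letters by connectives. The \emph{size} of a formula is the number of nodes of its tree, and the sign of an occurrence is the product of the signs on the way to it.

The formulas of the system $\BK$ are the Boolean formulas whose connectives have arity at most $K$. Its axioms are all substitution instances of binary tautologies of size at most $K$. Its only rule is modus ponens.
\end{definition}

\begin{theorem}\label{lower}
If $K\geq3$ and $n\geq 8K$, then $P_n\to C_n$ has no proof in $\BK$.
\end{theorem}

Note that there is no bound on the length of the proof or on the size of its lines.

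\section{The pigeonhole laws}\label{sec:php}

In this section, we prove Theorem~\ref{lower}. We attach to each formula in a proof a function on the pigeons. At first this function is determined only up to an additive constant and a few exceptional values. The construction of the formula then fixes the constant. We will see that every provable line receives the constant $0$, whereas $P_n\to C_n$ receives $-1$.

For a Boolean formula $\theta$ and a letter $x$, let $c_\theta(x)$ be the number of positive occurrences of $x$ in $\theta$ minus the number of negative ones.

\begin{definition}
For a function $c$ from the letters $x^j_{ik}$ to $\mathbb Z$, put
\[\partial c(i,k,j)=c(x^j_{ik})-c(x^j_{ki}).\]
A function $\lambda:I\to\mathbb Z$ is a \emph{potential} for $c$ if we can declare two pigeons and one hole \emph{exceptional}, so that $\partial c(i,k,j)=\lambda(i)-\lambda(k)$ for all non-exceptional $i\neq k$ and $j$.
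\end{definition}

\begin{lemma}\label{normal}
Let $n\geq5$. If $P_n\to C_n$ is provable in $\BK$, then it has a proof in the letters $x^j_{ik}$ such that:
\begin{description}
\item[(i)] each axiom is an instance of a binary tautology $\tau$ of size at most $K$, where the letters that occur only once in $\tau$ are replaced by formulas without letters;
\item[(ii)] $c_\theta$ has a potential for every subformula $\theta$ of every line.
\end{description}
\end{lemma}

We first show how the theorem follows from this lemma.

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose there is a proof, and take one as in Lemma~\ref{normal}. For each formula $\theta$ that occurs in it as a subformula, we choose by recursion a potential $\lambda_\theta$ for $c_\theta$, together with its exceptions. The choice depends on the formula only, and not on its occurrence.

If $\theta$ is a letter or contains no letters, put $\lambda_\theta=0$. Otherwise let $\theta_1,\dots,\theta_r$ be its immediate subformulas, with signs $\epsilon_1,\dots,\epsilon_r$, and let $\lambda$ be any potential for $c_\theta$. We have $c_\theta=\sum_l\epsilon_lc_{\theta_l}$. Since $r+1<n$, some hole is exceptional for none of these $r+1$ formulas. Using this hole we see that $\lambda-\sum_l\epsilon_l\lambda_{\theta_l}$ is constant on the pigeons that are exceptional for none of them. Subtract that constant from $\lambda$ to obtain $\lambda_\theta$. Then
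\begin{equation}\label{rec}
\lambda_\theta=\sum_l\epsilon_l\lambda_{\theta_l}\quad\text{outside the exceptional pigeons of }\theta,\theta_1,\dots,\theta_r.
\end{equation}

Call a potential for $c_\theta$ \emph{proper for $\theta$} if it agrees with $\lambda_\theta$ on at least five pigeons. Any two potentials for $c_\theta$ differ by a constant outside four pigeons. So a proper potential agrees with $\lambda_\theta$ outside four pigeons, and each potential becomes proper after adding exactly one constant.

\begin{claim*}
Let $\theta$ arise from a formula $\tau$ of size at most $K$ by putting $\theta_1,\dots,\theta_r$ at its letter occurrences, whose signs are $\epsilon_1,\dots,\epsilon_r$. Let $\mu_l$ be proper for $\theta_l$. If a potential $\mu$ for $c_\theta$ differs from $\sum_l\epsilon_l\mu_l$ on at most one pigeon, then $\mu$ is proper for $\theta$.
\end{claim*}
\begin{proofclaim}
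Applying (\ref{rec}) at the nodes of $\tau$, we get $\lambda_\theta=\sum_l\epsilon_l\lambda_{\theta_l}$ outside $2K$ pigeons. Hence $\mu=\lambda_\theta$ outside $2K+4K+1$ pigeons. At least $n-6K\geq5$ pigeons remain.
\end{proofclaim}

We show by induction that for every line $A$ we have $c_A=0$, and the constant $0$ is proper for $A$. For an axiom, the two copies of a substituted formula have opposite signs and cancel, and by (i) the other substituted formulas contribute $0$. So the Claim applies with $\mu_l=\lambda_{\theta_l}$. Suppose $B$ is inferred from $A$ and $A\to B$. Then $c_B=0$, so some constant $d$ is proper for $B$. By the Claim, $d$ is proper for $A\to B$, and thus $d=0$.

Next we compute a proper potential for the last line from its subformulas. The function $0$ is a potential for every subformula of $C_n$, since $\partial c_\theta=0$ unless $\theta$ is a letter. It is also a potential for every subformula of $S_i$, with $i$ exceptional. By the Claim and induction, $0$ is proper for $C_n$ and for each $S_i$.

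The characteristic function of $\{0,\dots,m\}$ is a potential for $S_0\wedge\dots\wedge S_m$. It differs on one pigeon from the characteristic function of $\{0,\dots,m-1\}$. By the Claim and induction on $m$, it is proper. For $m=n$ this says that the constant $1$ is proper for $P_n$. Hence $-1$ is proper for $P_n\to C_n$, a contradiction.
\end{proof}

It remains to prove the lemma. We trace letters through a proof as in the logical flow graphs of Buss \cite{Buss}. Claim~\ref{shift} below uses the fact that a subformula passes only one bit to its context, as in the rectangle argument of Karchmer and Wigderson \cite{KW}. The additional difficulty is that a letter may enter and leave the subformula many times.

\begin{proof}[Proof of Lemma~\ref{normal}]
Take a proof in tree form, and fix for each axiom a binary tautology $\tau$ of size at most $K$ of which it is an instance. We link the letter occurrences in the proof as follows.
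\begin{itemize}
\item If a letter occurs twice in $\tau$, link the corresponding occurrences in the two copies of the formula substituted for it.
\item If $B$ is inferred from $A$ and $A\to B$, link the occurrences in the lines $A$ and $B$ to the corresponding occurrences in $A\to B$.
\end{itemize}
An occurrence has at most one \emph{upper} link, which comes from the axiom or inference producing its line. Unless it is in the last line, it has exactly one \emph{lower} link, which comes from the inference using its line. So the components are paths and cycles, and each carries a single letter. If all the occurrences in a component are replaced by the same constant, we still have a proof.

A \emph{placement} is a surjection $f:I\to J$. It has exactly one \emph{collision}, that is, one pair of pigeons in a common hole. Let $s_f$ be the valuation with $s_f(x^j_{ik})=1$ iff $f(i)=j$. It satisfies $P_n$ and exactly one disjunct of $C_n$.

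The two occurrences of $x^j_{ik}$ in the last line lie in the same component. Otherwise we could replace the one in $C_n$ by $\bot$ and keep the one in $P_n$. The result would be provable, yet false under $s_f$ when $f(i)=f(k)=j$. The component is therefore a path from $P_n$ to $C_n$, which we call the \emph{thread} of the letter. Replace all components other than threads by $\top$. Every remaining letter occurrence has an upper link, and this gives (i).

Follow a thread from $P_n$. It starts at a negative occurrence and leaves by the upper link. A link between $B$ and $A\to B$ preserves both the sign and the direction of travel. A link between $A$ and $A\to B$, or a link inside an axiom, reverses both. So a thread passes its negative occurrences upwards and its positive occurrences downwards.

For (ii), fix an occurrence of $\theta$ in a line $A$. Let $c=c_\theta$ if this occurrence is positive, and $c=-c_\theta$ otherwise. It suffices to find a potential for $c$.

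\begin{claim}\label{shift}
Let $(s_m)_{m\in\mathbb Z}$ be valuations such that $s_0$ and $s_1$ satisfy $P_n$. Then, for $m=0$ or for $m=1$, the valuation $x\mapsto s_{m-c(x)}(x)$ satisfies $C_n$.
\end{claim}
\begin{proofclaim}[Claim~\ref{shift}]
The line $A$ divides the proof into a proof of $A$ and a derivation of the last line from the hypothesis $A$. Cut each thread at its occurrences in $A$. The resulting segments are alternately \emph{outer}, lying in the second part, and \emph{inner}, lying in the first. The first and last segments are outer; they are single points if $A$ is the last line. Each occurrence in $A$ is an end of one inner and one outer segment. Whatever truth values are given to the inner segments, they make $A$ true. If truth values given to the outer segments make $A$ true, they make the last line true.

Give the first segment of each thread the \emph{height} $0$. When the thread passes an occurrence inside $\theta$, add to the height the sign of that occurrence in $A$. At the other occurrences leave the height unchanged. The last segment of the thread of $x$ has height $c(x)$. Negative occurrences lead from outer to inner segments, and positive ones lead back. Hence at an occurrence inside $\theta$ the outer segment is one higher than the inner segment, and at any other occurrence in $A$ they have the same height.

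In \emph{round} $m$, give a segment of height $h$ on the thread of $x$ the value $s_{m-h}(x)$. Let $a_m$ and $b_m$ be the assignments to the letter occurrences of $A$ that come from the inner and the outer segments, respectively. Then
\[a_m=b_m\text{ outside }\theta,\qquad a_m=b_{m+1}\text{ inside }\theta.\]
Suppose the claim fails. Then rounds $0$ and $1$ falsify the last line, so $A(a_m)=1$ and $A(b_m)=0$ for $m=0,1$. If $\theta$ is positive in $A$, this forces $\theta(a_m)=1$ and $\theta(b_m)=0$ for $m=0,1$. If $\theta$ is negative, it forces the opposite values. Both contradict $\theta(a_0)=\theta(b_1)$.
\end{proofclaim}

Write $i\to_jk$, and call this an \emph{arc} in the hole $j$, if $\partial c(i,k,j)=1$. Note that $i\to_jk$ excludes $k\to_ji$.

\begin{claim}\label{arcs}
All values of $\partial c$ lie in $\{-1,0,1\}$. If $f$ and $g$ are placements, and the collision of each is an arc in its hole, then there is an arc $i\to_jk$ with $f(i)=g(k)=j$.
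\end{claim}
\begin{proofclaim}[Claim~\ref{arcs}]
For any placements $f$ and $g$, apply Claim~\ref{shift} with $s_0=s_f$, $s_1=s_g$, and all other $s_m$ identically $0$. We get a true disjunct $x^j_{ik}\wedge x^j_{ki}$, each of whose letters takes its value from $s_f$ or from $s_g$. If both take it from the same $s_m$, then $\partial c(i,k,j)=0$ and $i,k$ collide in $j$ under $f$ or $g$. Otherwise, after possibly exchanging $i$ and $k$, we have $i\to_jk$ and $f(i)=g(k)=j$. The second assertion follows. For the first, take $f=g$ with a prescribed collision.
\end{proofclaim}

Call two arcs \emph{independent} if they involve four different pigeons and two different holes. Write $i\Rightarrow k$ if $i\to_jk$ for every $j$.

\begin{claim}\label{spread}
\begin{description}
\item[(a)] There are no distinct pigeons $i,a,k$ with $i\Rightarrow a\Rightarrow k$.
\item[(b)] If $i\to_ji'$ and $k\to_{j'}k'$ are independent, then $i\Rightarrow i'$, $k\Rightarrow k'$, $k\Rightarrow i'$ and $i\Rightarrow k'$.
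\item[(c)] In the situation of (b), for each further pigeon $a$ there is an arc from $k$ to $a$ or an arc from $a$ to $i'$.
\end{description}
\end{claim}
\begin{proofclaim}[Claim~\ref{spread}]
We apply Claim~\ref{arcs} to the following three pairs of placements. The columns are distinct holes. The pigeons not shown are put into the remaining holes in the same way by $f$ and $g$.
\[
\begin{array}{c|cc}
&j&j'\\\hline f&i,a&k\\ g&i&a,k
\end{array}
\qquad
\begin{array}{c|ccc}
&j&j'&l\\\hline f&i,i'&k'&k\\ g&i&k,k'&i'
\end{array}
\qquad
\begin{array}{c|cccc}
&j&j'&l&l'\\\hline f&i,i'&k'&k&a\\ g&i&k,k'&a&i'
\end{array}
\]
In each case, an arc from the upper row to the lower row in column $j$ or $j'$ would be the reverse of a given arc, which is impossible. So the first table proves (a), and the third proves (c).

The second table gives $k\to_li'$ for every $l\notin\{j,j'\}$, and by symmetry also $i\to_lk'$. Given any hole $h$, choose distinct $l,l'\notin\{j,j',h\}$, using $n\geq5$. Apply what we have just proved to the independent arcs $k\to_li'$ and $i\to_{l'}k'$. We obtain $i\to_hi'$ and $k\to_hk'$. Thus $i\Rightarrow i'$ and $k\Rightarrow k'$. Now $j$ and $j'$ can be any two holes, and hence $k\Rightarrow i'$ and $i\Rightarrow k'$.
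\end{proofclaim}

We can now find the potential. If there are no arcs, then $\partial c=0$. If there is an arc but no two arcs are independent, declare the pigeons and the hole of one arc exceptional. In both cases $0$ is a potential.

Suppose that $i\to_ji'$ and $k\to_{j'}k'$ are independent, so that $i\Rightarrow i'$ and $k\Rightarrow k'$. Declare $i$ and $i'$ exceptional. Let $U$ be the set of tails and $V$ the set of heads of the arcs that avoid $i$ and $i'$. By (b), we have $a\Rightarrow i'$ for $a\in U$ and $i\Rightarrow b$ for $b\in V$. So $U\cap V=\emptyset$ by (a), and $a\Rightarrow b$ for all $a\in U$ and $b\in V$ by (b).

Every non-exceptional pigeon $a$ is in $U\cup V$. This is clear for $k$ and $k'$. For any other $a$, by (c) either $a\in V$ or there is an arc from $a$ to $i'$. In the latter case (b), applied with $k\Rightarrow k'$, gives $a\Rightarrow k'$, so $a\in U$. Therefore the characteristic function of $U$ is a potential for $c$.
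\end{proof}

\section{Axiomatizations}\label{sec:ax}

In this section, we prove the theorems stated in the introduction. We begin with rewriting, then pass from rewriting to arbitrary sound rules, and finally treat admissible rules.

\subsection{Binary tautologies and linear inferences}

A \emph{term} is a Boolean formula whose connectives have only positive arguments. In particular, pure $\vee$-free schemes are terms.

\begin{definition}
Consider terms whose connectives have arity at most $K$. A \emph{$K$-step} replaces a subterm $\tau\sigma$ by $\tau'\sigma$, where $\sigma$ is a substitution, $\tau$ and $\tau'$ are terms of size at most $K$, no letter occurs twice in $\tau$, and $\tau\to\tau'$ is a tautology. The step is \emph{linear} if no letter occurs twice in $\tau'$ either. We write $w\rw_Kw'$ if finitely many $K$-steps lead from $w$ to $w'$.
\end{definition}

\begin{lemma}\label{rewrite}
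For every $K$, the relation $P_n\rw_KC_n$ fails for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Suppose $P_n\rw_KC_n$. In this proof, \emph{bounded} means of size bounded in terms of $K$ alone.

First we reduce all duplication to letters, by the method of Br\"unnler and Tiu \cite{BT}. For each connective $\kappa$, the tautology
\[\kappa(y_1\wedge z_1,\dots,y_r\wedge z_r)\to\kappa(\vec y)\wedge\kappa(\vec z)\]
gives a bounded linear step. By induction, any term $\theta$ can be rewritten to $\theta\wedge\theta$ by such steps and by \emph{duplications}, which replace a letter $x$ by $x\wedge x$. To perform a $K$-step, replace each $\sigma(y)$ in $\tau\sigma$ by a conjunction of as many copies as $\tau'$ needs, and then make one bounded linear step. The latter comes from a tautology because $\tau'$ is monotone. So $P_n$ rewrites to $C_n$ by bounded linear steps and duplications.

Next we remove the duplications. A \emph{pruning} of a term replaces some letter occurrences by $\top$. Working backwards from $C_n$, we find for each term in the sequence a pruning that has no repeated letter and rewrites to $C_n$ by bounded linear steps. For a linear step from $\tau\sigma$ to $\tau'\sigma$, prune the context and each $\sigma(y)$ as they are pruned after the step. If $y$ does not occur in $\tau'$, prune all letters of $\sigma(y)$. For a duplication, $x\wedge x$ has been pruned to $x\wedge\top$, $\top\wedge x$ or $\top\wedge\top$, and this is reached from $x$ or $\top$ by a linear step. Finally, $P_n$ rewrites to any of its prunings by the linear step $y\to\top$.

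It remains to note that if a bounded linear step leads from $w$ to $w'$, then $w\to w'$ is provable in $\mathbf B_{K'}$, where $K'$ depends only on $K$. Indeed, $\tau\to\tau'$ is a binary tautology, and the context is added by the binary tautologies
\[(y\to z)\to\big(\kappa(\dots,y,\dots)\to\kappa(\dots,z,\dots)\big).\]
The implications are then composed by $(x\to y)\to((y\to z)\to(x\to z))$. Thus $P_n\to C_n$ is provable in $\mathbf B_{K'}$, and $n<8K'$ by Theorem~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blass}]
Each $P_n\to C_n$ is a linear inference, and hence a binary tautology. Finitely many axiom schemes that are instances of binary tautologies are contained in some $\BK$. So (i) follows from Theorem~\ref{lower}. Rewriting with finitely many linear inferences consists of $K$-steps for some $K$. So (ii) follows from Lemma~\ref{rewrite}.
\end{proof}

The associative, commutative and unit laws are themselves linear inferences, so (ii) also holds for rewriting modulo these laws.

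\subsection{Sound rules}

For pure schemes, write $u\preceq_Kv$ if for every resolution $u'$ of $u$ there is a resolution $v'$ of $v$ with $u'\rw_Kv'$.

\begin{lemma}\label{chase}
For each sound rule and all sufficiently large $K$, the following holds. If pure schemes are substituted for the letters of the rule so that its premises are in $\preceq_K$, then its conclusion is in $\preceq_K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Given finitely many sound rules, choose $K$ as in Lemma~\ref{chase} for all of them. Then every derivable sequent is in $\preceq_K$. The schemes $P_n$ and $C_n$ are their own only resolutions. By Lemma~\ref{rewrite}, $P_n\vdash C_n$ is not derivable when $n$ is large.
\end{proof}

We now supply the proof of the lemma. It adapts the chase of database theory \cite{BV}. Soundness implies that a bounded number of uses of the premises suffices, and auxiliary connectives record the intermediate stages.

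\begin{proof}[Proof of Lemma~\ref{chase}]
Let the premises be $u_i\vdash v_i$ and the conclusion $u\vdash v$. For a substitution $\sigma$, the resolutions of $w\sigma$ are obtained from the resolutions of $w$ by replacing each occurrence of a letter $y$ by a resolution of $\sigma(y)$. We may therefore treat the resolutions of the left sides separately, and assume that $u$ and all $u_i$ are $\vee$-free.

For each letter $y$ of the rule, take countably infinitely many new letters, the \emph{ports} of $y$. A \emph{copy} of a scheme replaces each occurrence of a letter by one of its ports. Fix a copy $\tilde u$ of $u$ without repeated ports. List all pairs $(i_m,\alpha_m)$, $m=1,2,\dots$, in which $\alpha_m$ is a copy of $u_{i_m}$. For each $m$, choose a copy $\beta_m$ of $v_{i_m}$ without repeated ports, whose ports do not occur in $\tilde u,\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_{m-1}$. A \emph{branch} selects a resolution $\beta'_m$ of each $\beta_m$.

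Given a branch, let $T$ be the set of valuations of the ports that satisfy $\tilde u$ and all the implications $\alpha_m\to\beta'_m$. We claim that some copy $\gamma$ of a resolution of $v$ is true throughout $T$. This is trivial if $T=\emptyset$. Otherwise, interpret $y$ by the subsets of $T$ throughout which some one port of $y$ is true. By Lemma~\ref{witness}, a subset of $T$ satisfies a scheme iff a copy of one of its resolutions is true throughout that subset. Hence the premises are true and $T$ satisfies $u$. By soundness $T$ satisfies $v$, as claimed.

By compactness, $\gamma$ follows classically from $\tilde u$ and finitely many of the implications. By K\"onig's lemma there is an $M$ such that the first $M$ implications suffice on every branch. Fix one $\gamma$ for each of the finitely many choices of $\beta'_1,\dots,\beta'_M$. Let $\vec z$ list the ports that occur in these $\gamma$, in $\tilde u$, or in $\alpha_m,\beta_m$ for $m\leq M$. Write $\Gamma_m$ for the conjunction of $\tilde u$ and the first $m$ implications, and define monotone connectives by
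\begin{align*}
g_m(\vec z)=1&\iff\text{some }\vec z_0\leq\vec z\text{ satisfies }\Gamma_m,\\
h_m(\vec z,e)=1&\iff\text{some }\vec z_0\leq\vec z\text{ satisfies }\Gamma_{m-1}\text{ and }\alpha_m(\vec z_0)\leq e.
\end{align*}
Let $K$ be at least the size of each of the terms $\tilde u$, $\gamma$, $g_m(\vec z)$, $h_m(\vec z,\alpha_m)$ and $h_m(\vec z,\beta'_m)$ for $m\leq M$. This condition depends only on the rule.

Now suppose $u_i\sigma\preceq_Kv_i\sigma$ for all $i$. Any resolution of $u\sigma$ has the form $\tilde u\rho_0$, where $\rho_0$ assigns to each port of each letter $y$ a resolution of $\sigma(y)$. One $K$-step leads from $\tilde u\rho_0$ to $g_0(\vec z)\rho_0$. We construct $\beta'_m$ and assignments $\rho_m$ of the same kind such that
\[
g_{m-1}(\vec z)\rho_{m-1}\ \rw_K\ h_m(\vec z\rho_{m-1},\alpha_m\rho_{m-1})\ \rw_K\ h_m(\vec z\rho_{m-1},\beta'_m\rho_m)\ \rw_K\ g_m(\vec z)\rho_m.
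\]
The first arrow is a $K$-step, because $\alpha_m$ is monotone.

For the second, $\alpha_m\rho_{m-1}$ is a resolution of $u_{i_m}\sigma$, so it rewrites to a resolution of $v_{i_m}\sigma$. Since $\beta_m$ has no repeated ports, the latter is $\beta'_m\rho_m$ for some resolution $\beta'_m$ and some $\rho_m$ that differs from $\rho_{m-1}$ only on ports of $\beta_m$.

For the third, let $\vec z^{\,*}$ be $\vec z$ with the ports of $\beta_m$ replaced by new letters. These ports occur neither in $\Gamma_{m-1}$ nor in $\alpha_m$. A witness for $h_m(\vec z^{\,*},\beta'_m)$ therefore becomes a witness for $g_m(\vec z)$ when the ports of $\beta_m$ are given their actual values. So $h_m(\vec z^{\,*},\beta'_m)\to g_m(\vec z)$ is a tautology. No letter is repeated on its left side, and the third arrow is an instance of it.

Finally, $\Gamma_M$ implies the chosen $\gamma$, which is monotone. Hence $g_M(\vec z)\to\gamma$ is a tautology, and one more step leads to $\gamma\rho_M$. This is a resolution of $v\sigma$.
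\end{proof}

The systems for $\PD$ and $\PDv$ in \cite{YV} also contain rules for literals, dependence atoms and classical formulas. These do not help in deriving pure sequents. Replace each $p$ and each dependence atom by $\top$, and each $\neg p$ by $\bot$. Then every classical formula becomes provably equivalent to $\top$ or $\bot$, and the rules reduce to finitely many sound ones. So for large $n$ these systems derive every instance of $P_n\vdash C_n$, but they cannot derive it with the letters left in place.

\subsection{Admissible rules}

We now complete the proof of Theorem~\ref{decide}. As in \cite{AK,Paw}, we reduce from periodic tiling. A \emph{tile set} is a nonempty finite set with two binary relations, which say which tiles may follow which, horizontally and vertically. The set of tile sets that tile some finite torus is $\Sigma^0_1$-complete \cite{GK}.

\begin{proof}[Proof of Theorem~\ref{decide}]
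The laws are decidable by Proposition~\ref{generic}. Admissibility is $\Pi^0_1$, since $\models$ is decidable.

A pure rule is admissible iff it holds in all finite interpretations. Indeed, an instance in a finite set $N$ of variables gives an interpretation on $2^N$. Conversely, given an interpretation on a finite set $T$, choose a surjection $\pi:2^N\to T$. By expressive completeness, there is for each letter $y$ a formula true on exactly those $X$ for which $\pi[X]$ satisfies $y$. The same relation then holds for all pure schemes, by induction. So the valid sequents of this instance are the true sequents of the interpretation.

Given a tile set, we define a pure rule $R$. There are four sorts $k\in\{1,2,3,4\}$, with $1'=2$, $2'=1$, $3'=4$ and $4'=3$. Sorts $1$ and $2$ are horizontal and stand for even and odd columns. Sorts $3$ and $4$ are vertical and stand for even and odd rows. Below, $l$ ranges over the two sorts other than $k$ and $k'$. The letters are $z,a_k,d_k,q_k,e_k$, and $t^{kl}=t^{lk}$ for each tile $t$. Put $\bar a_k=\bigotimes_{m\neq k}a_m$. The premises are
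\begin{gather}
a_k\otimes a_k\vdash a_k,\quad a_k\wedge a_m\vdash\bot\ \ (m\neq k),\quad d_k\vdash a_k,\quad q_k\vdash a_k,\quad q_k\otimes\bar a_k\vdash z,\label{p1}\\
a_k\vdash d_k\otimes q_k,\qquad d_k\otimes a_{k'}\vdash\big(e_k\wedge(d_k\otimes d_{k'})\big)\otimes q_{k'},\label{p2}\\
d_k\otimes d_l\vdash\textstyle\bigvee_tt^{kl},\label{p3}\\
(e_k\otimes a_l)\wedge(t_1^{kl}\otimes a_{k'})\wedge(t_2^{k'l}\otimes a_k)\vdash\bar a_k\vee\bar a_{k'}\vee\bar a_l,\label{p4}
\end{gather}
where (\ref{p4}) is included whenever $t_2$ may not follow $t_1$ in the direction of $k$. The conclusion is $a_1\otimes a_2\otimes a_3\otimes a_4\vdash z$.

\begin{claim*}
The rule $R$ fails in some finite interpretation iff some finite torus can be tiled.
\end{claim*}
\begin{proofclaim}
Suppose a torus is tiled. By doubling, we may assume that its sides are even. Let $T_1,\dots,T_4$ be the sets of even columns, odd columns, even rows and odd rows, and let $T$ be their disjoint union. Let $a_k$, $d_k$ and $q_k$ consist of all subsets of $T_k$, those with at most one element, and the proper subsets, respectively. Let $z$ consist of the proper subsets of $T$. Let $e_k$ be generated by the pairs $\{b,b+1\}$ with $b\in T_k$, and $t^{kl}$ by the pairs from $T_k$ and $T_l$ whose cell carries $t$. Then (\ref{p1})--(\ref{p3}) are true and the conclusion is false. A counterexample to (\ref{p4}) would meet $T_k$, $T_{k'}$ and $T_l$, and would exhibit two adjacent cells with a forbidden pair of tiles.

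Conversely, suppose $R$ fails in a finite interpretation. By (\ref{p1}), the families $a_k$ are the power sets of disjoint sets $T_k$. Since the conclusion is false, $q_k$ contains only proper subsets of $T_k$. Let $D_k\subseteq T_k$ be the set of points whose singletons satisfy $d_k$. By (\ref{p2}), $D_k$ is nonempty. Applying (\ref{p2}) to $\{b\}\cup T_{k'}$, we can choose for each $b\in D_k$ a point $b^+\in D_{k'}$ such that $\{b,b^+\}$ satisfies $e_k$. By finiteness, the map $b\mapsto b^+$ has a cycle in $D_1\cup D_2$ and a cycle in $D_3\cup D_4$. By (\ref{p3}), we can choose a tile for each pair consisting of a point of the first cycle and a point of the second. If the tiles at $\{b,c\}$ and $\{b^+,c\}$ did not match, then $\{b,b^+,c\}$ would be a counterexample to (\ref{p4}). So we have tiled a torus.
\end{proofclaim}

This proves the theorem for $\PDv$. For $\PD$ we must remove $\vee$, which occurs in $R$ only as the main connective of right sides. Using new letters for the tails of long disjunctions, we may assume that every sequent has the form $u\vdash v_1\vee v_2$ with $u,v_1,v_2$ free of $\vee$, where possibly $v_1=v_2$. Fix a variable $p$, and replace each such sequent by
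\[(\neg p\wedge u)\otimes p\ \vdash\ \big(\dep(p)\wedge(v_1\otimes p)\big)\otimes\big(\dep(p)\wedge(v_2\otimes p)\big).\]
An instance of this is valid iff the instance of $u\vdash v_1\vee v_2$ holds on all teams satisfying $\neg p$. For one direction, split a team according to the value of $p$. For the other, take a nonempty team satisfying $\neg p\wedge u$ and add a valuation with $p$ true. The only way to cover the result by two teams satisfying $\dep(p)$ is to split it according to $p$, so the original team satisfies $v_1$ or $v_2$.

The teams satisfying $\neg p$ in any instance form a finite interpretation. Conversely, every finite interpretation is represented, as at the start of the proof, by formulas that do not contain $p$. Hence the new rule is admissible iff $R$ is.
\end{proof}

\section{Concluding remarks}

The logics $\PD$ and $\PDv$ have the same expressive power as inquisitive logic, but they behave differently under substitution. Their laws are decidable, and undecidability appears only at the level of rules. Nevertheless, the laws of $\wedge$ and $\otimes$ alone are beyond the reach of any finite set of sound rules.

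The same laws occur in computable analysis. Neumann, Pauly and Pradic \cite{NPP} describe the inequalities valid for meet and product of pointed Weihrauch degrees by a combinatorial criterion, and raise the question of axiomatizing them. With meet read as $\wedge$ and product as $\otimes$, their criterion is the one given by Proposition~\ref{generic} and Lemma~\ref{witness}. Through their description, Theorem~\ref{main} also excludes a finite equational basis for that theory.

We end with two questions that our method leaves open. First, Lemma~\ref{chase} uses soundness in an infinite interpretation. We do not know whether Theorem~\ref{main} extends to rules that are admissible without being sound. Second, Theorem~\ref{lower} bounds the size of the axioms and not the number of distinct letters in them. We do not know whether the laws in some fixed finite number of letters generate all the laws.

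\end{document}
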